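\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[margin=3cm]{geometry}
\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rH}{\widetilde H}

\begin{document}

\title{\bf\normalsize\MakeUppercase{Betti numbers of powers of edge ideals\\ and the normalized depth function}}
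\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.85\linewidth}
{\small\textsc{Abstract.} Let $I\subset S=K[x_1,\dots,x_n]$ be the edge ideal of a graph, or any ideal generated by monomials of degree two, where $K$ is a field. Our main result is that $\beta_i(I^k)\le\beta_i(I^{k+1})$ for all $i\ge0$ and $k\ge1$. This strengthens the recent theorem of Wang and Lu that $\depth(S/I^k)$ is non-increasing. The inequality comes from an injection of Tor modules which raises each multidegree by a prescribed vertex or by an edge through that vertex. We apply it to the conjecture that the normalized depth function $g_{I(G)}$ of an edge ideal is non-increasing, and prove the conjecture for all graphs in which every vertex has at least three twins. Finally, for an arbitrary graph we show that $g_{I(G)}(2)\le g_{I(G)}(1)$, and that $g_{I(G)}(k)=0$ as soon as $k\ge 2g_{I(G)}(1)+2$.

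\smallskip
\emph{Keywords:} Betti numbers, powers of edge ideals, normalized depth function, matchings.}
\end{minipage}
\end{center}

\section{Introduction}

Let $I$ be a homogeneous ideal of $S=K[x_1,\dots,x_n]$, $K$ a field. The minimal free resolutions of the high powers of $I$ behave regularly: $\depth(S/I^k)$ is eventually constant \cite{B79}, and each Betti number $\beta_i(I^k)$ is eventually polynomial in $k$ \cite{Ko}. For small $k$ nothing of the kind holds, since every eventually constant function is the depth function of a monomial ideal \cite{HNTT}. Herzog and Hibi \cite{HH} asked whether the depth function of a squarefree monomial ideal is non-increasing. The answer is negative in general \cite{KSS}, but for edge ideals the question stayed open for twenty years. After the persistence theorem for associated primes \cite{MMV} and the case of graphs with a leaf \cite{CHHKTT}, it was recently answered positively by Wang and Lu \cite{WL}. They obtained a formula for $\depth(S/I^k)$, valid for every ideal generated by quadratic monomials.

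In terms of resolutions, the monotonicity of the depth says that $\beta_i(I^k)\ne0$ implies $\beta_i(I^{k+1})\neq0$. We prove that the whole resolution grows: if $I$ is generated by monomials of degree two, then
$$
\beta_i(I^k)\le\beta_i(I^{k+1})\qquad\text{for all } i\ge0,\ k\ge1 .
$$
When all powers of $I$ have a linear resolution, this follows by multiplying with a generator, as in \cite{HH}. To our knowledge it was not known for arbitrary edge ideals, where a syzygy can be killed by every generator.

The same question of monotonicity has been raised for squarefree powers. Let $G$ be a finite simple graph on $[n]$ without isolated vertices, with edge ideal $I(G)$ and matching number $\nu(G)$. For $1\le k\le\nu(G)$, the \emph{$k$th squarefree power} $I(G)^{[k]}$ is generated by the squarefree monomials of $I(G)^k$. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM} introduced the \emph{normalized depth function}
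\begin{equation}\label{eq:g}
g_{I(G)}(k)=\depth(S/I(G)^{[k]})-(2k-1)=n-2k-\pd I(G)^{[k]}\ \ge 0,
\end{equation}
and its analogue for every squarefree monomial ideal. They conjectured that it never increases. Seyed Fakhari \cite{SF} found cubic ideals $I$ for which $g_I(2)-g_I(1)$ is arbitrarily large, so what remains is the following.

\bigskip\noindent
\textbf{Conjecture.} \textit{The function $g_{I(G)}$ is non-increasing for every graph $G$.}
\bigskip

It is known for special families, for example forests \cite{CFL} and the cochordal graphs studied by Ficarra, Herzog and Hibi \cite{FHH}; see also \cite{DRS,GS}. We do not settle it in general. We prove it for a class of graphs that contains a blow-up of every graph, and we prove its first step for all graphs.

\medskip
The article is organized as follows.

Section 2 contains two elementary lemmas on the change of the matching number when vertices are added. They are all the matching theory that the main theorem needs.

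In Section 3 we prove the inequality above (Theorem \ref{Thm:main}). Given a vertex $u$, we use two kinds of maps: multiplication by the edges at $u$, from $I^k$ to $I^{k+1}$, and a partial division by $x_u$ in the opposite direction. The key fact is that a Tor class which is not detected by the multiplications lies in the image of the division. The proof is independent of \cite{WL}, and it controls multidegrees. It therefore also gives inequalities for the graded Betti numbers (Corollary \ref{Cor:graded}).

In Section 4 we use this control to prove the conjecture for graphs in which every vertex has at least three twins (Theorem \ref{Thm:twins}).

In Section 5 we show that $g_{I(G)}(2)\le g_{I(G)}(1)$ for every graph (Theorem \ref{Thm:first}), in contrast with the cubic examples of \cite{SF}. It was asked in \cite{FHH} whether every non-increasing function is the normalized depth function of an edge ideal. One necessary condition is that the last value be zero \cite{FM}. Corollary \ref{Cor:zero} shows that this condition is not sufficient.

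\section{The behaviour of the matching number when vertices are added}

In this section and the next, $I\subset S$ is generated by monomials of degree two. We write $u\sim v$ if $x_ux_v\in I$, where $u=v$ is allowed. This defines a graph $G$ on $[n]$, possibly with loops.

Following \cite{MMV}, we describe the powers of $I$ by parallelizations. For $b\in\mathbb N^n$, let $G^b$ be the simple graph with $b_v$ copies of each vertex $v$, in which a copy of $v$ and a different copy of $w$ are adjacent if and only if $v\sim w$. Let $\nu(b)$ be the matching number of $G^b$. Then
$$
x^b\in I^k\iff \nu(b)\ge k .
$$
We identify a vertex $v$ with the $v$th unit vector, so that $b+v$ and $b-v$ are obtained by adding and removing one copy of $v$. We use without comment that
$$
\nu(b)\le\nu(b+v)\le\nu(b)+1,\qquad\qquad \nu(b+u+c)\ge\nu(b)+1\quad\text{if }u\sim c .
$$

\begin{definition}
A vertex $v$ is \emph{free} for $b$ if $\nu(b+v)=\nu(b)$. It is \emph{essential} for $b$ if $b_v\ge1$ and $\nu(b-v)=\nu(b)-1$.
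\end{definition}

The next two lemmas are standard consequences of the theory of augmenting paths \cite{LP}. The vertices in their statements need not be distinct.

\begin{lemma}\label{Lem:exchange}
If $\nu(b+p+q)=\nu(b)+2$ and $\nu(b+v)=\nu(b)+1$, then $\nu(b+v+p)=\nu(b)+2$ or $\nu(b+v+q)=\nu(b)+2$.
\end{lemma}
\begin{proof}
Add three distinct new copies $p^*,q^*,v^*$ to $G^b$. Let $M$ be a matching of size $\nu(b)+1$ avoiding $p^*$ and $q^*$, and let $M'$ be a matching of size $\nu(b)+2$ avoiding $v^*$. Some component $P$ of the symmetric difference $M\triangle M'$ is an $M$-augmenting path. The vertices $p^*$ and $q^*$ can only occur as ends of $P$. If both did, then $M'\triangle P$ would be a matching of $G^b$ of size $\nu(b)+1$. Hence $M\triangle P$, which has size $\nu(b)+2$, avoids $p^*$ or $q^*$.
\end{proof}

\begin{lemma}\label{Lem:free}
Let $u\sim c$ be free for $b$. Then $\nu(b+u+c)=\nu(b)+1$, and $b$ and $b+u+c$ have the same free vertices.
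\end{lemma}
\begin{proof}
The equality holds because $\nu(b+u)=\nu(b)$. If $v$ is not free for $b$, then $\nu(b+v+u+c)\ge\nu(b)+2$, so $v$ is not free for $b+u+c$.

Conversely, let $v$ be free for $b$ and suppose that $\nu(b+u+c+v)\ge\nu(b)+2$. Then a maximum matching of $G^b$ has two disjoint augmenting paths in $G^{b+u+c+v}$. One of them contains at most one of the three new copies. Augmenting along it contradicts the assumption that $u$, $c$ and $v$ are free for $b$.
\end{proof}

\section{The Betti numbers of the powers of an edge ideal}

Our main result is the following.

\begin{theorem}\label{Thm:main}
Let $I\subset S$ be generated by monomials of degree two, and let $i\ge0$ and $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta_i(I^k)\le\beta_i(I^{k+1})$.
\item Fix $u\in[n]$. The space $\bigoplus_{a_u\ge1}\Tor_i^S(I^k,K)_a$ has a multihomogeneous basis and an injective $K$-linear map to $\Tor_i^S(I^{k+1},K)$ with the following property: a basis element of multidegree $a$ is sent to an element of multidegree $a+u$, or of multidegree $a+u+c$ for some $c\sim u$.
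\end{enumerate}
\end{theorem}

Both alternatives in (b) are needed.

\begin{example}
For $I=(x_1x_2,x_3x_4)$ we have $\beta_{1,4}(I)=1$ and $\beta_{1,5}(I^2)=0$, so the degree must go up by two. For the edge ideal $I$ of the $5$-cycle we have $\beta_{2,5}(I)=1$, while $I^2$ has a linear resolution \cite{BHT}. Thus $\beta_{2,7}(I^2)=0$. Multiplication by any generator of $I$ kills the last syzygy, and the degree must go up by one.
\end{example}

From now until the proof of the theorem, we fix $u$ and $i$. Let $R=K[x_v:v\ne u]$, and let $M_k$ be the part of $I^k/x_uI^k$ of positive degree in $x_u$. It is an $R$-module whose $K$-basis consists of the monomials $x^b$ with $b$ in
$$
\cE_k=\{b\in\mathbb N^n:\ \nu(b)=k\text{ and $u$ is essential for }b\}.
$$
Since $x_u$ is regular on $I^k$,
\begin{equation}\label{eq:T}
T_k:=\Tor_i^R(M_k,K)=\bigoplus_{a_u\ge1}\Tor_i^S(I^k,K)_a .
\end{equation}

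We work with subquotients $K\cX$ of $M_k$ that have a monomial basis indexed by some $\cX\subseteq\cE_k$. For $v\ne u$, the product $x_v\cdot x^b$ in $K\cX$ is $x^{b+v}$ if $b+v\in\cX$, and is zero otherwise. In particular, a bijection between two such sets that is given by a translation induces an isomorphism of modules.

A subset $\cY\subseteq\cX$ is \emph{upper} in $\cX$ if $b\in\cY$, $v\neq u$ and $b+v\in\cX$ imply $b+v\in\cY$. It is \emph{lower} if $\cX\setminus\cY$ is upper. Upper sets give submodules of $K\cX$, lower sets give quotients, and sets that are both give direct summands. For $c\sim u$ we put
\begin{align*}
\cA_k&=\{b\in\cE_k:\ u\text{ is not free for }b\}, &
\cC_k^c&=\{b\in\cC_k:\ c\text{ is free for }b\},\\
\cC_k&=\{b\in\cE_k:\ u\text{ is free for }b\}, &
\cU_k^c&=\{b\in\cC_k:\ b\ge u+c,\ \nu(b-u-c)=k-1\}.
\end{align*}
The sets $\cA_k$ and $\cC_k$ record whether the copies of $u$ lie in the part $A$ or the part $C$ of the Gallai--Edmonds decomposition of $G^b$, although we do not use that theorem. By the monotonicity of $\nu$, the set $\cA_k$ is upper in $\cE_k$, while $\cC_k$ and $\cC_k^c$ are lower. We denote by
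$$
\pi_c:M_k\to K\cC_k^c,\qquad \pi_c':M_{k+1}\to K\cC_{k+1}^c,\qquad \mu_c:M_k\to M_{k+1}
$$
the two projections and the multiplication by $x_ux_c$. A star indicates the induced map on $\Tor_i^R(-,K)$.

We begin with the division by $x_u$.

\begin{lemma}\label{Lem:division}
Define $\partial:M_{k+1}\to M_k$ by $\partial(x^{b+u})=x^b$ for $b\in\cA_k$, and by $\partial=0$ on all other basis monomials. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial$ is $R$-linear, and the image of $\partial_*$ is the image of $\Tor_i^R(K\cA_k,K)\to T_k$;
\item $\partial_*\mu_{c*}=0$ for all $c\sim u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the definitions,
$$
\cA_k+u=\{b'\in\cE_{k+1}:\ b'_u\ge2,\ \nu(b'-2u)=k-1\}.
$$
We have $\nu(b'-2u)\ge k-1$ for every $b'\in\cE_{k+1}$ with $b'_u\ge2$, so this set is lower in $\cE_{k+1}$.

We claim that it is also upper. Let $b'=d+2u$ belong to it, let $v\neq u$, and assume that $b'+v\in\cE_{k+1}$. Then $\nu(d)=k-1$ and $\nu(d+2u)=k+1$. If $\nu(d+v)=k$, then Lemma \ref{Lem:exchange} gives $\nu(d+v+u)=k+1$. This is impossible, since $u$ is essential for $b'+v$. Hence $\nu(d+v)=k-1$, as claimed.

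It follows that $\partial$ is the projection onto the direct summand $K(\cA_k+u)\cong K\cA_k$, followed by the inclusion $K\cA_k\subseteq M_k$. This proves (a).

(b) Let $b\in\cE_k$. Then $\partial\mu_c(x^b)$ equals $x^{b+c}$ if $b+c\in\cA_k$, and is zero otherwise. If $b+c\in\cE_k$, then automatically $b+c\in\cA_k$, because $\nu(b+c+u)\ge k+1$. So for $c\ne u$ the map $\partial\mu_c$ is multiplication by $x_c$ on $M_k$, which vanishes on Tor. For $c=u$ the map $\partial\mu_c$ is itself zero, since $b+u\notin\cE_k$.
\end{proof}

\begin{lemma}\label{Lem:usable}
We have $\cC_k=\bigcup_{c\sim u}\cU_k^c$. Moreover, for each $c\sim u$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $b\in\cU_k^c$, then $u$ and $c$ are free for $b-u-c$ and for $b$; in particular $\cU_k^c\subseteq\cC_k^c$;
\item $\cU_k^c$ is both upper and lower in $\cC_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b\in\cC_k$, a maximum matching of $G^b$ covers the copies of $u$. This gives the first statement. Next we note:
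\begin{equation}\label{eq:ess}
\text{if $b\in\cC_k$, $c\sim u$ and $b_c\ge1$, then $c$ is essential for $b$.}
\end{equation}
Indeed, otherwise $\nu(b+u)\ge\nu(b-c)+1=k+1$.

(a) Let $d=b-u-c$. Since $u$ and $c$ are essential for $b$, we have $\nu(d+c)=\nu(d+u)=k-1=\nu(d)$. So $u$ and $c$ are free for $d$, and by Lemma \ref{Lem:free} they are free for $b$.

(b) Let $b$ and $b+v$ lie in $\cC_k$, with $v\ne u$. If $b\in\cU_k^c$, then
$$
k-1\le\nu(b+v-u-c)\le\nu(b+v)-1=k-1,
$$
so $b+v\in\cU_k^c$.

Conversely, let $b+v\in\cU_k^c$. Then $b\ge u+c$: otherwise $v=c$, and $c$ would not be essential for $b+v$, contrary to \eqref{eq:ess}. Put $d=b-u-c$, so that $\nu(d+v)=k-1$. If $b\notin\cU_k^c$, then $\nu(d)=k-2$. Lemma \ref{Lem:exchange} now gives $\nu(d+v+u)=k$ or $\nu(d+v+c)=k$. Thus $c$ or $u$ is not essential for $b+v$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:kernel}
$\bigcap_{c\sim u}\ker\pi_{c*}\subseteq\partial_*(T_{k+1})$.
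\end{lemma}
\begin{proof}
By Lemma \ref{Lem:usable}, the sets $\cU_k^c\setminus\bigcup_{c'<c}\cU_k^{c'}$ partition $\cC_k$, and each of them is upper and lower in $\cC_k$. They therefore decompose $K\cC_k$ as a direct sum. The projection of $M_k$ onto the summand indexed by $c$ factors through $\pi_c$, because $\cU_k^c\subseteq\cC_k^c$. Hence a class killed by all the maps $\pi_{c*}$ vanishes in $\Tor_i^R(K\cC_k,K)$. By the exact sequence
$$
0\to K\cA_k\to M_k\to K\cC_k\to0
$$
it comes from $\Tor_i^R(K\cA_k,K)$. Now apply Lemma \ref{Lem:division}(a).
\end{proof}

The last lemma says that the multiplications act triangularly.

\begin{lemma}\label{Lem:triangular}
Let $c\sim u$ and $c'\sim u$. Then $\ker\pi_{c*}\subseteq\ker(\pi'_{c*}\mu_{c'*})$, with equality if $c'=c$.
\end{lemma}
\begin{proof}
Let $b\in\cE_k$, and suppose that $b+u+c'\in\cC_{k+1}^c$. A vertex that is not free for $b$ is not free for $b+u+c'$, so $b\in\cC_k^c$. Hence $\pi'_c\mu_{c'}=\varphi\pi_c$ for some $R$-linear map $\varphi:K\cC_k^c\to K\cC_{k+1}^c$. This proves the inclusion.

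Now let $c'=c$. It suffices to show that $\varphi$ is an isomorphism onto a direct summand. We claim that
\begin{equation}\label{eq:shift}
\cC_k^c+u+c=\{b'\in\cU_{k+1}^c:\ (b'-u-c)_u\ge1\}.
\end{equation}
Let $b\in\cC_k^c$ and $b'=b+u+c$. By Lemma \ref{Lem:free}, $\nu(b')=k+1$ and $u$ is free for $b'$. Moreover $u$ is essential for $b'$, since $\nu(b+c)=k$. So $b'$ lies in the right-hand side.

Conversely, let $b'$ lie in the right-hand side and put $b=b'-u-c$. Then $\nu(b)=k$, and $u$ and $c$ are free for $b$ by Lemma \ref{Lem:usable}(a). If $u$ were not essential for $b$, we would have $\nu(b+c)\ge\nu(b-u)+1=k+1$. Hence $b\in\cC_k^c$, and \eqref{eq:shift} follows.

By Lemma \ref{Lem:usable}, the set \eqref{eq:shift} is upper and lower in $\cC_{k+1}^c$. The additional condition does not affect this, as it involves only the coordinate $u$. The map $\varphi$ is the translation onto this set, and the proof is complete.
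\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(b) Let $c_1,\dots,c_r$ be the vertices with $c_j\sim u$. Put
$$
F_j=\bigcap_{l<j}\ker\pi_{c_l*},\qquad\text{so that}\qquad T_k=F_1\supseteq F_2\supseteq\dots\supseteq F_{r+1}.
$$
These subspaces are multigraded. Choose multigraded subspaces $V_j$ with $F_j=V_j\oplus F_{j+1}$. By Lemma \ref{Lem:kernel}, there is a linear map $\sigma:F_{r+1}\to T_{k+1}$, homogeneous of multidegree $u$, such that $\partial_*\sigma$ is the identity on $F_{r+1}$. Define $\Phi:T_k\to T_{k+1}$ by
$$
\Phi(\xi_1+\dots+\xi_r+\xi)=\mu_{c_1*}\xi_1+\dots+\mu_{c_r*}\xi_r+\sigma\xi\qquad(\xi_j\in V_j,\ \xi\in F_{r+1}).
$$
Suppose that this element is zero. Applying $\partial_*$ and Lemma \ref{Lem:division}(b), we get $\xi=0$. If some $\xi_l$ is non-zero, take the least such $l$ and apply $\pi'_{c_l*}$. For $j>l$ we have $\xi_j\in\ker\pi_{c_l*}$, so these terms vanish by Lemma \ref{Lem:triangular}. The same lemma shows that the $l$th term does not vanish, because $V_l\cap\ker\pi_{c_l*}=0$. This is a contradiction, so $\Phi$ is injective. In view of \eqref{eq:T}, multihomogeneous bases of $V_1,\dots,V_r$ and $F_{r+1}$ together give the required basis.

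(a) For $\emptyset\ne A\subseteq[n]$, let $I_A=I\cap K[x_v:v\in A]$. In a multidegree $a$ with $\supp a\subseteq A$, the Koszul complexes of $I^k$ and $I_A^k$ coincide. Apply (b) to $I_A$ and any $u\in A$. Basis elements whose multidegree has support $A$ are sent to elements whose multidegree has support $A$. Therefore
\begin{equation}\label{eq:supp}
\sum_{\supp a=A}\beta_{i,a}(I^k)\le\sum_{\supp a=A}\beta_{i,a}(I^{k+1}).
\end{equation}
Summing over $A$ gives (a).
\end{proof}

The injections behind \eqref{eq:supp} raise the total degree of each basis element by one or two. This gives the first part of the next result. The second part is due to Wang and Lu \cite{WL}, and follows here from the Auslander--Buchsbaum formula.

\begin{corollary}\label{Cor:graded}
Let $I\subset S$ be generated by monomials of degree two. For all $i$, $j$ and $k\ge1$,
$$
\sum_{l\le j}\beta_{i,l}(I^k)\le\sum_{l\le j+2}\beta_{i,l}(I^{k+1})
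\qquad\text{and}\qquad
\sum_{l\ge j}\beta_{i,l}(I^k)\le\sum_{l\ge j+1}\beta_{i,l}(I^{k+1}).
$$
In particular, $\depth(S/I^{k+1})\le\depth(S/I^k)$.
\end{corollary}

\section{The normalized depth function of graphs with twins}

From now on all graphs are simple. Two distinct vertices are \emph{twins} if they have the same set of neighbours.

\begin{theorem}\label{Thm:twins}
Let $H$ be a graph without isolated vertices. Suppose that every vertex of $H$ has at least three twins, or that $H$ is bipartite and every vertex has at least two twins. Then $g_{I(H)}$ is non-increasing.
\end{theorem}

The theorem applies to $G^{(4,\dots,4)}$ for every graph $G$ without isolated vertices. The independence complex of this graph is homotopy equivalent to that of $G$, so the hypothesis imposes no restriction on the homotopy type.

We need a description of the Koszul complex. Let $H$ be any graph with vertex set $V$. In the exterior algebra on $\{e_v:v\in V\}$, let $C_k(H)$ be the span of the monomials $e_X$ such that $X\subseteq V$ contains a matching of size $k$. Multiplication by $\sum_{v\in V}e_v$ makes $C_k(H)$ a cochain complex. Up to the signs of the basis elements, it is the Koszul complex of $I(H)^{[k]}$ in multidegree $V$. The same holds for induced subgraphs $H[W]$, so
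\begin{equation}\label{eq:koszul}
\beta_{j,W}(I(H)^{[k]})=\dim_K H^{|W|-j}(C_k(H[W]))\qquad\text{for all }W\subseteq V .
\end{equation}

Let $\gamma(H)$ be the least size of a dominating set of $H$. The case $k=\nu(H)$ of the next result appears in \cite{FM}.

\begin{proposition}\label{Prop:dom}
Let $H$ be a graph without isolated vertices, and let $\gamma(H)\le k\le\nu(H)$. Then $\pd I(H)^{[k]}=|V(H)|-2k$, that is, $g_{I(H)}(k)=0$.
\end{proposition}
\begin{proof}
By a \emph{star} we mean a set of at least two vertices with a chosen centre that is adjacent to all the others, which we call leaves. We first show that $V(H)$ has a partition into exactly $k$ stars.

Take a dominating set of size $\gamma(H)$, and assign every other vertex to a neighbour in it. Suppose that some part is a singleton $\{v\}$, and let $w$ be a neighbour of $v$. If $w$ is a centre, or if its part has at most two elements, add $v$ to that part and take $w$ as its centre. Otherwise move $w$ to the part of $v$. Repeating this, we obtain a partition into at most $\gamma(H)$ stars.

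Next we turn a partition into $l<\nu(H)$ stars into one with $l+1$ stars. Match each centre with one of its leaves, and call this matching $M$. Let $v_0,\dots,v_{2p+1}$ be a shortest $M$-augmenting path, and let $M'$ be the augmented matching. Attach every vertex not covered by $M'$ to its old centre. It suffices to check that no edge of $M'$ receives vertices at both ends. This is clear for the edges of $M$. It is also clear for $v_0v_1$ and $v_{2p}v_{2p+1}$, because $v_0$ and $v_{2p+1}$ are not centres. If a vertex $w$ were attached to $v_{2s}$ with $0<s<p$, then $v_0,\dots,v_{2s},w$ would be a shorter augmenting path. So the check is complete.

Now take a partition into $k$ stars, with centres $z_s$ and sets of leaves $L_s$. The element
$$
\prod_{s=1}^k\Big(e_{z_s}\sum_{w\in L_s}e_w\Big)
$$
is a non-zero cocycle of $C_k(H)$ of degree $2k$. It is not a coboundary, since $C_k(H)$ vanishes in smaller degrees. The result follows from \eqref{eq:koszul} and \eqref{eq:g}.
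\end{proof}

The squarefree powers of a parallelization are governed by the ordinary powers of the original graph.

\begin{lemma}\label{Lem:blowup}
Let $G$ be a graph on $[n]$, let $m\in\mathbb N^n$, and let $1\le k\le\nu(G^m)$. Then
$$
\pd I(G^m)^{[k]}=\max\Big\{i+\sum_{v\in\supp a}(m_v-a_v)\ :\ a\le m,\ \beta_{i,a}(I(G)^k)\ne0\Big\}.
$$
\end{lemma}
\begin{proof}
The induced subgraphs of $G^m$ are isomorphic to the graphs $G^w$ with $w\le m$. Fix such a $w$, with support $A$. For $v\in A$, let $E_v$ be the span of the generators indexed by the copies of $v$, and let $\ell_v$ be the sum of these generators. Then
$$
C_k(G^w)=\bigoplus_{b\le w,\ \nu(b)\ge k}\ \bigotimes_{v\in A}\textstyle\bigwedge^{b_v}E_v ,
$$
with differential $\sum_v\ell_v$. Write $E_v=K\ell_v\oplus E_v'$. The complex splits as a direct sum over the vectors $a\le w$ with support $A$. The summand of $a$ is the tensor product of the non-zero space $\bigotimes_v\bigwedge^{a_v-1}E'_v$ with the span of the products $\prod_{v\in A\setminus Y}\ell_v$, where $Y\subseteq A$ and $\nu(a-\sum_{v\in Y}v)\ge k$.

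The second factor is the Koszul complex of $I(G)^k$ in multidegree $a$. Its homological degree $i=|Y|$ corresponds to degree $|a|-i$ in $C_k(G^w)$. By \eqref{eq:koszul}, it contributes to the homological degree $i+|w|-|a|$ of $I(G^m)^{[k]}$. For fixed $a$, this number is largest when $w_v=m_v$ for all $v\in A$.
\end{proof}

We also need a bound on the multidegrees that occur. The argument is a version of Banerjee's analysis of colon ideals \cite{Ba}.

\begin{lemma}\label{Lem:bound}
Let $I=I(G)$, and suppose that $\beta_{i,a}(I^k)\ne0$. Then there is a product $x^b$ of at most $k-1$ generators of $I$ such that $a_v\le b_v+2$ for all $v$. If $G$ is bipartite, we may replace $b_v+2$ by $b_v+1$.
\end{lemma}
\begin{proof}
Let $0\le j\le k-1$, and order the minimal generators of $I^j$ lexicographically. For such a generator $x^b$, let $J$ be the colon by $x^b$ of the ideal generated by $I^{j+1}$ and the generators of $I^j$ that are larger than $x^b$. The module $S/I^k$ has a multigraded filtration whose quotients are the modules $(S/J)(-b)$. By the Taylor resolution, it suffices to show that each $J$ is generated in degrees at most two, and is squarefree if $G$ is bipartite.

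Let $x^d\in J$. Let $M$ be a matching of $G^{b+d}$ that covers exactly the first $b_v$ copies of each $v$.

Suppose first that $\nu(b+d)>j$. Then $M$ has an augmenting path, whose ends are copies of two vertices $p$ and $q$. The monomial $x_px_q$ lies in $J$ and divides $x^d$. If $G$ is bipartite, then $p\ne q$, because the path has odd length.

Suppose now that $\nu(b+d)=j$. Then $b'\le b+d$ for some generator $x^{b'}>x^b$ of $I^j$. Let $M'$ be a matching that covers exactly the first $b'_v$ copies of each $v$. Let $p$ be the least index with $b'_p\ne b_p$, so that $b'_p>b_p$. Both matchings are maximum. Hence the path of $M\triangle M'$ that starts at the $(b_p+1)$th copy of $p$ ends at a vertex covered by $M$ and not by $M'$. This vertex is a copy of some $q$ with $b_q>b'_q$, and so $q>p$. Switching $M$ along the path shows that $x^{b+p-q}$ is a generator of $I^j$ larger than $x^b$. Therefore $x_p\in J$, and $x_p$ divides $x^d$.
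\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:twins}]
Write $H=G^m$, where $m_v\ge4$ for all $v$, or $G$ is bipartite and $m_v\ge3$ for all $v$. Let $1\le k<\nu(H)$ and $p=\pd I(H)^{[k]}$. By \eqref{eq:g}, we have to show that $\pd I(H)^{[k+1]}\ge p-2$.

Choose $i$ and $a$ attaining the maximum in Lemma \ref{Lem:blowup}. Put $A=\supp a$ and $Z=\{v\in A:a_v=m_v\}$. We distinguish two cases.

\smallskip\noindent
\textsc{Case 1.} Some $u\in A\setminus Z$ has no neighbour in $Z$. Apply Theorem \ref{Thm:main}(b) to $I(G[A])$ and $u$. We obtain $\beta_{i,a'}(I(G)^{k+1})\ne0$, where $a'=a+u$, or $a'=a+u+c$ for a neighbour $c\in A$ of $u$. Since neither $u$ nor $c$ lies in $Z$, we have $a'\le m$. Moreover $\supp a'=A$. Lemma \ref{Lem:blowup} gives $\pd I(H)^{[k+1]}\ge p-2$.

\smallskip\noindent
\textsc{Case 2.} The set $Z$ dominates $G[A]$. Let $H_A$ be the subgraph of $H$ induced on the copies of the vertices of $A$. Since $x^a$ is a least common multiple of generators of $I(G)^k$, the graph $H_A$ has no isolated vertices and $\nu(H_A)\ge k$. Also $p\le|V(H_A)|-2k$, because $i\le|a|-2k$.

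Let $Z_0$ be the set of vertices of $Z$ that have no neighbour in $Z$. Take one copy of each vertex of $Z$, and for each $z\in Z_0$ take one copy of a neighbour of $z$ in $A$. These vertices dominate $H_A$. Now let $x^b$ be as in Lemma \ref{Lem:bound}, so that $b_z\ge2$ for all $z\in Z$. An edge with one end in $Z_0$ has its other end outside $Z$. Counting the edges in the product $x^b$, we get
$$
k-1\ \ge\ \sum_{z\in Z_0}b_z+\frac12\sum_{z\in Z\setminus Z_0}b_z\ \ge\ |Z|+|Z_0|\ \ge\ \gamma(H_A).
$$

Take a matching of size $k$ in $H_A$. It has an augmenting path in $H$, because $k<\nu(H)$. Let $H'$ be the subgraph of $H$ induced on $V(H_A)$ and the two ends of this path. Then $H'$ has no isolated vertices, and $\gamma(H')\le k+1\le\nu(H')$. By \eqref{eq:koszul} and Proposition \ref{Prop:dom},
$$
\pd I(H)^{[k+1]}\ge|V(H')|-2(k+1)\ge p-2. \qedhere
$$
\end{proof}

\begin{remark}
Twins are needed in Case 1 because the multidegrees $a+u$ and $a+u+c$ are not squarefree. For an arbitrary graph one would have to pass from them to a squarefree multidegree of the same power. We are able to do this for all graphs only at the first step.
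\end{remark}

\section{The normalized depth function of an arbitrary graph}

We end with two results that hold for all graphs.

\begin{theorem}\label{Thm:first}
Let $G$ be a graph without isolated vertices and with $\nu(G)\ge2$. Then $g_{I(G)}(2)\le g_{I(G)}(1)$.
\end{theorem}

We use Hochster's formula \cite{HHBook} in the following form: for a simplicial complex $\Sigma$,
\begin{equation}\label{eq:hochster}
\depth(S/I_\Sigma)=\min\{|F|+j+1:\ F\in\Sigma,\ \rH_j(\lk_\Sigma F;K)\ne0\}.
\end{equation}
Coefficients in $K$ are omitted below. We write $N(F)$ for the set of neighbours of the vertices in $F$, and $N[F]=F\cup N(F)$.

\begin{proof}[Proof of Theorem \ref{Thm:first}]
Let $\Delta$ be the independence complex of $G$, and let $\Gamma$ be the complex of vertex sets that do not contain two disjoint edges. Then $I(G)=I_\Delta$ and $I(G)^{[2]}=I_\Gamma$. Put $d=\depth(S/I(G))$. We must show that $\depth(S/I_\Gamma)\le d+2$.

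Choose a face $F\in\Delta$ of largest size such that $\rH_j(\lk_\Delta F)\ne0$ for $j=d-|F|-1$. Let $W=[n]\setminus N[F]$, so that $\lk_\Delta F$ is the independence complex of $G[W]$.

\smallskip\noindent
\textsc{Case 1.} $F\ne\emptyset$ and $W\ne\emptyset$. Let $\Lambda=\lk_\Gamma F$. Let $\Lambda_1$ consist of the faces of $\Lambda$ contained in $W$, and let $\Lambda_2$ consist of the faces whose intersection with $W$ is independent. No face of $\Lambda$ contains both a vertex of $N(F)$ and an edge of $G[W]$. Hence $\Lambda=\Lambda_1\cup\Lambda_2$, and $\Lambda_1\cap\Lambda_2=\lk_\Delta F$.

Adding one vertex to an independent set gives a face of $\Gamma$. So $\lk_\Delta F$ lies in a cone inside $\Lambda_1$, with apex any vertex of $W$. It also lies in a cone inside $\Lambda_2$, with apex any vertex of $N(F)$. The Mayer--Vietoris sequence gives $\rH_{j+1}(\Lambda)\ne0$. By \eqref{eq:hochster}, $\depth(S/I_\Gamma)\le d+1$.

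\smallskip\noindent
\textsc{Case 2.} $W=\emptyset$. Then $j=-1$, and $F$ is a dominating set of size $d$. If $d=1$, we conclude by Proposition \ref{Prop:dom}. Let $d\ge2$. The vertices of $\lk_\Gamma F$ are all the vertices outside $F$, and there are at least two of them since $\nu(G)\ge2$. Two of them can form a face only if each has exactly one neighbour in $F$, the same for both. If $\lk_\Gamma F$ were connected, only one vertex of $F$ would have neighbours, and $G$ would have an isolated vertex. Hence $\rH_0(\lk_\Gamma F)\ne0$, and $\depth(S/I_\Gamma)\le d+1$.

\smallskip
It remains to treat $F=\emptyset$. In this case $j=d-1$, and by the choice of $F$,
\begin{equation}\label{eq:isolated}
\rH_j(\Delta)\ne0\qquad\text{and}\qquad\rH_{j-1}(\lk_\Delta v)=0\quad\text{for all vertices }v.
\end{equation}
Fix a vertex $u$. For each neighbour $c$ of $u$, put $\Delta_c=\lk_\Delta u\cap\lk_\Delta c$.

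\smallskip\noindent
\textsc{Case 3.} $\rH_{j-1}(\Delta_c)\ne0$ for some $c$. The faces of $\Lambda=\lk_\Gamma\{u,c\}$ are the independent sets that avoid $u$ and $c$ and do not contain distinct vertices $y\in N(u)$ and $z\in N(c)$. Let $\Lambda_1=\lk_\Delta u$, and let $\Lambda_2$ consist of the faces $\tau\in\Lambda$ such that $\tau\setminus N(u)$ contains no neighbour of $c$. Then
$$
\Lambda=\Lambda_1\cup\Lambda_2,\qquad\Lambda_1\cap\Lambda_2=\Delta_c,\qquad\Delta_c\subseteq\lk_\Delta c\subseteq\Lambda_2 .
$$
By \eqref{eq:isolated}, $\rH_{j-1}(\Delta_c)$ maps to zero in both $\rH_{j-1}(\Lambda_1)$ and $\rH_{j-1}(\Lambda_2)$. Hence $\rH_j(\Lambda)\ne0$, and $\depth(S/I_\Gamma)\le d+2$.

\smallskip\noindent
\textsc{Case 4.} $\rH_{j-1}(\Delta_c)=0$ for all $c$. Let $\mathcal B$ be the family of independent sets containing at least two neighbours of $u$. The complex $\Delta\setminus\mathcal B$ is obtained from the star of $u$ by attaching a cone over $\Delta_c$ with apex $c$, for each neighbour $c$ of $u$. Therefore
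$$
\rH_j(\Delta\setminus\mathcal B)\cong\bigoplus_c\rH_{j-1}(\Delta_c)=0,
$$
and $\rH_j(\Delta)$ injects into $H_j(\Delta,\Delta\setminus\mathcal B)$. Let $\Delta'$ be the subcomplex of faces of $\Delta$ that avoid $u$. By \eqref{eq:isolated}, the map $\rH_j(\Delta')\to\rH_j(\Delta)$ is onto. So the map
\begin{equation}\label{eq:last}
\rH_j(\Delta')\to H_j(\Delta,\Delta\setminus\mathcal B)
\end{equation}
is non-zero.

Now let $\Lambda=\lk_\Gamma u$, which contains $\Delta'$. Suppose that a face $\tau\in\Lambda$ contains two non-adjacent neighbours $y$ and $z$ of $u$. An edge inside $\tau$ would be disjoint from $uy$ or from $uz$, so $\tau$ is independent. Thus $\Lambda\setminus\mathcal B$ is a subcomplex of $\Lambda$, and the pairs $(\Lambda,\Lambda\setminus\mathcal B)$ and $(\Delta,\Delta\setminus\mathcal B)$ have the same chain complex. It follows that \eqref{eq:last} factors through $\rH_j(\Lambda)$. Hence $\rH_j(\Lambda)\ne0$, and $\depth(S/I_\Gamma)\le d+1$.
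\end{proof}

Finally we return to the question of \cite{FHH} on the functions that edge ideals can realize.

\begin{corollary}\label{Cor:zero}
Let $G$ be a graph without isolated vertices. Then $g_{I(G)}(k)=0$ whenever $2g_{I(G)}(1)+2\le k\le\nu(G)$. In particular, the non-increasing sequence $1,1,1,1,0$ is not the normalized depth function of an edge ideal.
\end{corollary}
\begin{proof}
Let $\epsilon(G)$ be the least size of a set of edges such that every vertex is adjacent to an end of one of them. Dao and Schweig \cite{DS} proved that $\pd(S/I(G))\le n-\epsilon(G)$. Thus $\gamma(G)\le2\epsilon(G)\le2\depth(S/I(G))=2g_{I(G)}(1)+2$, and Proposition \ref{Prop:dom} applies.
\end{proof}

\end{document}
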